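# Reaching the Electron-Lifetime Limit of a Nuclear Memory Spin in a Germanium-Vacancy Node

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heating by decoupling pulses restricts the storage time of group-IV repeater nodes. For the germanium-vacancy node of Grimm *et al.*, the resulting limit was estimated at 18.1 s. We derive lower bounds on the memory time that include pulse errors to all orders, and obtain 26 s with the same noise model and heat load. We then show that the ¹³C spin of this node has a clock transition at 133.6 mT. If the field noise is axial, 16 pulses store a qubit there for 41.2 s at 4% of the heat load, within 0.5% of the limit set by electron relaxation. All results are analytical predictions based on published parameters.

---

A quantum repeater must hold one entangled pair while the next is generated, so its range depends on the lifetime of its memory [1]. Group-IV color centers in diamond combine an efficient optical interface with nuclear spins suited to this task. Nuclear coherence times of about 2 s have been measured for the silicon-vacancy center [2], 2.57 s for the germanium-vacancy (GeV) center [3], and 1.35 s for the tin-vacancy center [4]. Later work on the GeV node added single-shot readout [5] and designs for two-qubit gates [6,7].

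Grimm *et al.* [3] also estimated how far dynamical decoupling can take their device. They found 18.1 s at the tolerable heat load and about 28 s at 2.4 times that load, with a ceiling of 41.4 s from electron spin flips. We know of no longer heat-limited estimate for a group-IV node.

Clock transitions suppress dephasing without dissipating power. They are established for rare-earth ions [8,9] and for nitrogen-vacancy centers [10], and a zero-field clock memory in diamond recently reached 160 ms [11]. The mechanism used here is the cancellation of the nuclear Zeeman field by the hyperfine field, which is known to narrow lines in electron spin echo spectroscopy [12]. The associated avoided crossing appears in the GeV spectrum of Ref. [7], where gate speeds are studied.

In this work, we use this crossing for storage. We prove a bound on the memory time under field noise, drive noise and heating, and show that it can nearly reach the ceiling of Ref. [3]. We also prove that a tilted field can cancel uniform noise along all three axes. We report no experiment, so the quantity we improve is the predicted memory time. The measured record of 2.57 s stands.

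*The System.—* The electron spin $S$ and the ¹³C spin $I$ are described by

$$H_0=\omega_eS_z-\gamma_nBI_z+S_z(A_{zx}I_x+A_{zz}I_z),\tag{1}$$

with $A_{zx}=2\pi\times602.81$ kHz and $A_{zz}=2\pi\times2862.34$ kHz [3]. At $B=97$ mT, the nuclear transitions RF1 (electron in $|{\downarrow_e}\rangle$) and RF2 (electron in $|{\uparrow_e}\rangle$) have $T_2^*=2.00$ ms and 3.35 ms.

We adopt the memory model of Ref. [3]. In the rotating frame of a nuclear transition,

$$H=\delta(t)I_z+\Omega(t)[1+\epsilon(t)](I_x\cos\phi+I_y\sin\phi).\tag{2}$$

For RF1, $\delta$ is an Ornstein-Uhlenbeck (OU) process with standard deviation $\sqrt2/T_2^*=707\ \mathrm{s^{-1}}$ and correlation time $\tau_c=829$ s. The amplitude error $\epsilon$ is an independent OU process with standard deviation $\sigma_\epsilon=0.005$. As in the pulse analysis of Ref. [3], both are taken as constant within one pulse. The electron flips at the rate $\Gamma=1/(2T_{1,e})=1/(41.4\ \mathrm s)$, and a flip erases the qubit.

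The heating is ohmic. Let $t_\pi$ be the length of a $\pi$ pulse at full power. Then $N$ pulses of length $t_p\ge t_\pi$ within a time $t$ produce the relative load

$$h=\frac{Nt_\pi^2}{t_p\,t}\bigg/\frac{42.5\ \mu\mathrm s}{24\ \mathrm{ms}},\tag{3}$$

where $h=1$ is the load found tolerable in Ref. [3].

*A clock transition of the nuclear memory spin.—* To follow the noise as $B$ is changed, we add a fluctuating field $\mathbf b(t)\cdot\mathbf I$ to Eq. (1). Its components are independent OU processes with correlation time $\tau_c$ and standard deviations $(\eta\sigma,\eta\sigma,\sigma)$. The ratio $\eta$ measures the transverse noise and is left free. The RF1 axis has $z$ component 0.9926, so its Ramsey time gives $\sigma\le713\ \mathrm{s^{-1}}$. We use this upper value.

For $|{\uparrow_e}\rangle$ the nuclear splitting is

$$\omega=\sqrt{(A_{zx}/2+b_x)^2+b_y^2+(A_{zz}/2-\gamma_nB+b_z)^2}.\tag{4}$$

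The static axial field vanishes at

$$B_c=A_{zz}/(2\gamma_n)=133.6\ \mathrm{mT}.\tag{5}$$

The nucleus is then quantized along $x$, with splitting $\omega_c=A_{zx}/2=2\pi\times301.4$ kHz. The applied field remains aligned with the defect, as optical readout requires. Since $\sigma/\omega_c<4\times10^{-4}$, we expand to second order:

$$\omega-\omega_c=b_x+\frac{b_y^2+b_z^2}{2\omega_c}.\tag{6}$$

Noise-induced transitions, whose rate is of order $\sigma^2/(\tau_c\omega_c^2)\approx2\times10^{-10}\ \mathrm{s^{-1}}$, are neglected.

The transverse hyperfine field thus acts like a continuous decoupling drive, but it produces no heat and carries no amplifier noise. For axial noise ($\eta=0$), the coherence stays above $1/e$ for 13.6 s without any pulse, electron flips included (Sec. II of the Supplemental Material).

*Analysis of the memory time.—* We apply $N$ rectangular $\pi$ pulses centered at the times $(j-\frac12)\tau$, with $t=N\tau$. Each pulse axis is drawn independently from $\{\pm x,\pm y\}$, and the known product of the ideal pulses is undone at readout. Random control phases are a familiar tool [13]. Here they allow the pulse errors to be summed exactly.

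We split the detuning into two independent parts, $\delta=\delta_1+\delta_2$. The first is linear in the noise and has variance $s_1^2$. The second is quadratic and has variance $s_2^2$, with its mean absorbed into the carrier frequency. Define $D_1=s_1^2/\tau_c$ and $D_2=2s_2^2/\tau_c$. Let $s^2$ be the mean-square detuning from the carrier, averaged over the pulses, and set

$$a=\frac{N\pi^2\sigma_\epsilon^2}{4},\qquad d_k=\frac{D_k\tau^2t}{12},\qquad r=\frac{Nt_p^2s^2}{8}.\tag{7}$$

For $d_2\le1$, the contrast $C$ of every equatorial state and the contrast $Z$ of the two eigenstates obey

$$C\ge e^{-\Gamma t}\left[e^{-a-d_1}(1-d_2)-r\right],\qquad Z\ge e^{-\Gamma t}\left[e^{-2a}-2r\right].\tag{8}$$

The proof is given in Sec. I. We say that a memory time $T_2^{\rm mem}$ is reached if both contrasts are at least $1/e$ at that time.

As a check, we omit $r$, the detuning error that the XY8 sequence compensates. With $D_1=603\ \mathrm{s^{-3}}$ for RF1, Eq. (8) gives 18.0 s at $\tau=24$ ms and 28.3 s at $\tau=10$ ms. Both values agree with the estimates of Ref. [3].

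Table I lists our results, with $r$ retained. The first row needs no assumption about the direction of the noise. By Eq. (3), halving the pulse amplitude allows twice as many pulses, in line with the known advantage of weak drives under an energy constraint [14]. To keep $r$ small, the carrier is set before storage by a Ramsey estimate [15]. We assume an rms error of 5 Hz; an error of 10 Hz still gives 25.8 s. The second row applies the same protocol to RF2, using its measured $T_2^*$ and the same $\tau_c$.

**Table I.** Memory times guaranteed by Eq. (8). Section III gives the evaluation.

| Transition | $N$ | $t_p$ (µs) | Heat $h$ | $T_2^{\rm mem}$ (s) |
|---|---|---|---|---|
| RF1, 97 mT | 2166 | 85 | 1.00 | 26.0 |
| RF2, 97 mT | 1700 | 140 | 1.00 | 29.0 |
| Clock, $\eta=0.1$ | 370 | 160 | 0.98 | 34.0 |
| Clock, $\eta=0.01$ | 160 | 160 | 0.36 | 40.4 |
| Clock, $\eta=0$ | 1 | 160 | 0.003 | 31.0 |
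| Clock, $\eta=0$ | 16 | 160 | 0.035 | **41.2** |
| Estimate of Ref. [3] | ≈750 | 42.5 | 1 | 18.1 |

At the clock field no Ramsey estimate is needed, and Eq. (6) gives

$$D_1=\eta^2\times613\ \mathrm{s^{-3}},\qquad D_2=\frac{(1+\eta^4)\sigma^4}{\omega_c^2\tau_c}\approx8.7\times10^{-5}\ \mathrm{s^{-3}}.\tag{9}$$

For axial noise, a single Hahn echo already exceeds both estimates of Ref. [3]. With 16 pulses, the number used for the measured record, field and drive noise together remove only 0.3% of the coherence in 41.2 s. Their combined decay rate falls from $3.2\times10^{-2}\ \mathrm{s^{-1}}$ to $7.2\times10^{-5}\ \mathrm{s^{-1}}$. The field setting is not critical, since an offset of 0.1 mT acts like $\eta=0.004$.

No other weak drive can recover the entanglement lost in an electron flip. In Sec. IV we treat the flips explicitly and allow any waveform whose mean strength, noise included, is at most $5\times10^3\ \mathrm{s^{-1}}$. For comparison, $h=1$ permits an rms Rabi frequency of $3.1\times10^3\ \mathrm{s^{-1}}$. Up to an error of 0.013, the storage channel is then entanglement breaking with probability $1-e^{-\Gamma t}$. Drives stronger than the hyperfine coupling [16] are not covered by this bound.

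Flips can, however, be detected by using the electron as a flag [2]. Suppose that it is read out $k$ times at intervals $\Delta$. Each check multiplies the coherence by $e^{-\ell}$, and accepts a flipped electron $m\le1$ times as often as an unflipped one. The accepted runs then have (Sec. IV)

$$C_{\rm her}\ge C_0\left[\frac{e^{-\ell}}{\cosh\Gamma\Delta+m\sinh\Gamma\Delta}\right]^k,\tag{10}$$

where $C_0$ is the first bracket in Eq. (8).

As an illustration we take $m=0.17$ from the unfiltered readout of Ref. [5] and $\ell=660\ \mu\mathrm s/30\ \mathrm{ms}$ from Ref. [3]. Both were measured with $|{\downarrow_e}\rangle$ as the dark state, in separate experiments. For $\eta=0$ and $\tau=2$ s, one check keeps $C_{\rm her}>1/e$ at 60 s and accepts 59% of the runs. Ten checks do so at 100 s and accept more than 6%.

*Discussion.—* The clock rows of Table I depend on two properties that have not been measured.

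The first is $\eta$. Our model predicts a ratio of the RF2 and RF1 Ramsey times of 1.25 for axial noise and 1 for isotropic noise. The observed ratio of $1.7\pm0.2$ favors anisotropic noise. However, it exceeds even the axial value and combines two cooldowns [3], so it does not determine $\eta$. A disordered ¹³C bath would give $\eta$ of order one and remove the advantage of the clock field. A Hahn echo at $B_c$ would settle the question.

The second is the flip rate out of $|{\uparrow_e}\rangle$ at $B_c$. We used the value $1/(2T_{1,e})$ of Ref. [3], which corresponds to equal rates in both directions, and took it to be independent of the field. Equation (8) holds for any rate. If all relaxation proceeded out of $|{\uparrow_e}\rangle$, the clock result would drop to 20.6 s, while storage on RF1 would be free of flips. Writing and reading the qubit are not included in our bounds.

The restriction to axial noise can be lifted for fluctuations that are equal at the electron and the nucleus. Such fluctuations also tilt the electron spin and hence its hyperfine field, an effect omitted in Eq. (1). Let the electron Zeeman and hyperfine terms be $\mathbf B\cdot G\cdot\mathbf S$ and $\mathbf S\cdot A\cdot\mathbf I$. Suppose that $\mathbf e\cdot GA\,\mathbf e$ is nonzero for every direction $\mathbf e$, and that $GA$ is not a multiple of the identity. In Sec. V we prove, within the secular approximation, that there is a nonzero field at which one nuclear frequency is stationary in all three field components.

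For an isotropic $g$ factor this point has a closed form, and the other parameters used here give 41.2 s under isotropic uniform noise. Locating it for the present GeV center requires the full hyperfine tensor, and the tilted field may shorten $T_{1,e}$.

*Conclusion and outlook.—* The heat-limited estimate of 18.1 s can be raised without improving the cooling. Weaker pulses and a calibrated carrier guarantee 26 s in the model of Ref. [3]. For axial noise, raising the field from 97 to 134 mT guarantees 41.2 s with 28 times less heat, and heralding extends the conditional coherence beyond the relaxation limit. The clock condition requires only an electron spin 1/2 and a nucleus with both hyperfine components, so it also applies to other group-IV centers.

## References

[1] H.-J. Briegel, W. Dür, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. **81**, 5932 (1998).

[2] P.-J. Stas *et al.*, Science **378**, 557 (2022).

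[3] N. Grimm *et al.*, Phys. Rev. Lett. **134**, 043603 (2025), arXiv:2409.06313.

[4] J. Resch *et al.*, Phys. Rev. X **16**, 011060 (2026).

[5] P. Gundlapalli *et al.*, arXiv:2510.09164.

[6] J. Frey *et al.*, arXiv:2604.11340.

[7] J. Frey, F. K. Wilhelm, and M. M. Müller, arXiv:2607.07549.

[8] E. Fraval, M. J. Sellars, and J. J. Longdell, Phys. Rev. Lett. **92**, 077601 (2004).

[9] A. Ortu *et al.*, Nat. Mater. **17**, 671 (2018).

[10] K. R. K. Rao and D. Suter, arXiv:1908.07796.

[11] "A fast and robust diamond quantum register enabled by clock transitions," arXiv:2612.32642.

[12] A. Lai, H. L. Flanagan, and D. J. Singel, J. Chem. Phys. **89**, 7161 (1988); E. J. Reijerse and S. A. Dikanov, Pure Appl. Chem. **64**, 789 (1992).

[13] L. Viola and E. Knill, Phys. Rev. Lett. **94**, 060502 (2005); Z.-Y. Wang *et al.*, Phys. Rev. Lett. **122**, 200403 (2019).

[14] G. Gordon, G. Kurizki, and D. A. Lidar, Phys. Rev. Lett. **101**, 010403 (2008).

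[15] M. D. Shulman *et al.*, Nat. Commun. **5**, 5156 (2014).

[16] I. Cohen, T. Unden, F. Jelezko, and A. Retzker, arXiv:1703.01596.

[17] Y. Makhlin and A. Shnirman, Phys. Rev. Lett. **92**, 178301 (2004); Ł. Cywiński, Phys. Rev. A **90**, 042307 (2014).

[18] M. Horodecki, P. W. Shor, and M. B. Ruskai, Rev. Math. Phys. **15**, 629 (2003).

---

# Supplemental Material

## I. Derivation of the memory bound

Electron flips contribute the factor $e^{-\Gamma t}$, so we consider runs without a flip.

**Average over the pulse phases.** Fix the noise, and let $\delta_j$ and $\epsilon_j$ be its values during pulse $j$. With $w=\pi(1+\epsilon_j)/2$, $q=\delta_jt_p/2$ and $x=\sqrt{w^2+q^2}$, a pulse of phase zero is

$$P_j=\cos x-i\,\frac{\sin x}{x}\,(w\sigma_x+q\sigma_z).$$

Its error relative to the ideal pulse is $i\sigma_xP_j$. Both diagonal entries of this matrix equal the real number $w\sin x/x$, whose square is the flip probability

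$$p_j=w^2\sin^2x/x^2.$$

In the frame of the ideal pulses, error $j$ is conjugated by $\sigma_x^{j-1}$ and by a rotation about $z$. The rotation angle is $\pm\phi_j$ plus a function of the earlier phases. These angles are therefore independent and uniform over the multiples of $\pi/2$.

Averaging over one angle removes all terms that change the coherence order by one or two. The remaining map multiplies coherences by $p_j$ and the population difference by $2p_j-1$. It commutes with free precession, so

$$e^{\Gamma t}C=\Big\langle\cos\Phi\prod_jp_j\Big\rangle,\qquad e^{\Gamma t}Z=\Big\langle\prod_j(2p_j-1)\Big\rangle.\tag{S1}$$

Here $\Phi=\int_0^ty(u)\delta(u)\,du$, where $y$ alternates between $\pm1$ in the gaps and vanishes during the pulses.

**Detuning errors.** Differentiation gives

$$\frac{\partial p_j}{\partial(q^2)}=\frac{w^2}{x^2}\left(\frac{\sin2x}{2x}-\frac{\sin^2x}{x^2}\right)=\frac{w^2}{x^2}\int_0^1(2u-1)\cos(2xu)\,du.$$

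The modulus is at most $1/2$. Hence $p_j$ differs from $\cos^2(\pi\epsilon_j/2)$ by at most $\delta_j^2t_p^2/8$. All factors in Eq. (S1) have modulus at most one. Making this replacement in every factor therefore changes the two averages by at most $r$ and $2r$. Afterwards the averages over $\epsilon$ and $\delta$ factorize.

**Amplitude errors.** Let $n_j$ be independent variables equal to $0,+1,-1$ with probabilities $\frac12,\frac14,\frac14$. Then $\cos^2(\pi\epsilon_j/2)=\mathbb E_n\,e^{i\pi n_j\epsilon_j}$. With $K$ the covariance matrix of the $\epsilon_j$, Gaussian averaging and Jensen's inequality give

$$\Big\langle\prod_j\cos^2\frac{\pi\epsilon_j}{2}\Big\rangle=\mathbb E_n\,e^{-\pi^2n^TKn/2}\ge e^{-a}.\tag{S2}$$

Choosing $n_j=\pm1$ with equal probability gives $\langle\prod_j\cos\pi\epsilon_j\rangle\ge e^{-2a}$. This proves the bound on $Z$.

**Dephasing.** The linear part of the detuning has autocorrelation $s_1^2e^{-|u|/\tau_c}$. By Wick's theorem, the quadratic part has autocorrelation $s_2^2e^{-2|u|/\tau_c}$. The two spectra are Lorentzians bounded by $2D_k/\omega^2$.

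The function $Y(u)=\int_0^uy$ vanishes at every multiple of $\tau$ and satisfies $|Y'|\le1$. Parseval's theorem then bounds the two contributions to $\Phi$:

$$\langle\Phi_k^2\rangle\le2D_k\int_0^tY^2\,du\le\frac{D_k\tau^2t}{6}=2d_k.$$

Since $\Phi_1$ is a centered Gaussian independent of $\Phi_2$,

$$\langle\cos\Phi\rangle=e^{-\langle\Phi_1^2\rangle/2}\langle\cos\Phi_2\rangle\ge e^{-d_1}(1-d_2).\tag{S3}$$

Equations (S1)–(S3) prove the bound on $C$.

**Carrier calibration.** A constant shift of the carrier leaves $\Phi$ unchanged, because $Y(t)=0$. Suppose that $\delta(0)$ is estimated with an independent, unbiased error of rms value $s_0$. For OU noise, $\langle[\delta(u)-\delta(0)]^2\rangle\le2D_1u$. Averaging over the pulse times gives $s^2\le s_0^2+D_1t$. Without calibration, $s^2=s_1^2+s_2^2$.

**Noise that varies within a pulse.** The 41.2 s result does not require constant noise during the pulses. Switching $\delta$ off during all pulses changes either contrast by at most $Nt_ps_2<5\times10^{-4}$, which is within the margin in Table II. Only the pulse averages of $\epsilon$ then matter. They are Gaussian with variance at most $\sigma_\epsilon^2$, so Eq. (S2) still holds.

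## II. Free decay at the clock field

We use the standard treatment of quadratic Gaussian noise [17]. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the kernel $\sigma^2e^{-|u-u'|/\tau_c}$ on $[0,t]$. For $\eta=0$, the accumulated phase is $\Phi=\sum_k\lambda_k\xi_k^2/(2\omega_c)$ with independent standard Gaussians $\xi_k$. Therefore

$$|\langle e^{i\Phi}\rangle|=\prod_k(1+\lambda_k^2/\omega_c^2)^{-1/4}.$$

The eigenvalues sum to $\sigma^2t$, and a constant trial function gives $\lambda_1\ge\sigma^2t[1-t/(3\tau_c)]$. With $X=\sigma^2t/\omega_c$, it follows that

$$|\langle e^{i\Phi}\rangle|\ge(1+X^2)^{-1/4}\exp\!\left[-\frac14\Big(\frac{Xt}{3\tau_c}\Big)^2\right].$$

At $t=13.6$ s we have $X=3.651$, and the product of this bound with $e^{-\Gamma t}$ exceeds $e^{-0.995}$.

## III. Heating estimation and evaluation of the bound

Reference [3] reports Rabi frequencies of 11.73 kHz for RF1 and 7.73 kHz for RF2, with $t_\pi=42.5$ µs and 65 µs. We assume that both refer to the same full-power RF field $\mathbf u$. A transition quantized along $\mathbf n$ then has Rabi frequency $|\mathbf u\times\mathbf n|$.

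The two quantization axes are $\mathbf n_1=(0.1211,0,0.9926)$ and $\mathbf n_2=(0.6106,0,0.7919)=0.7978\,\mathbf n_1+0.5140\,\hat{\mathbf x}$. For any direction of $\mathbf u$, the triangle inequality gives

$$|\mathbf u\times\hat{\mathbf x}|\ge\frac{0.7978\times11.73-7.73}{0.5140}\ \mathrm{kHz}>3.16\ \mathrm{kHz}.$$

We therefore use the conservative value $t_\pi=160$ µs at the clock field.

For RF1 and RF2 we have $D_1=603.1\ \mathrm{s^{-3}}$ and $215.0\ \mathrm{s^{-3}}$, with $s_0=2\pi\times5$ Hz. Table II lists all terms. In every row the bound on $C$ exceeds $1/e=0.3679$, and the bound on $Z$ is larger still.

**Table II.** Terms of Eq. (8) for the rows of Table I.

| $t$ (s) | $a$ | $d_1$ | $d_2$ | $r$ | $e^{-\Gamma t}$ | Bound on $C$ |
|---|---|---|---|---|---|---|
| 26.0 | 0.1336 | 0.1883 | 0 | 0.0326 | 0.5336 | 0.3694 |
| 29.0 | 0.1049 | 0.1512 | 0 | 0.0301 | 0.4963 | 0.3693 |
| 34.0 | 0.0228 | 0.1467 | $<10^{-5}$ | 0.0060 | 0.4399 | 0.3686 |
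| 40.4 | 0.0099 | 0.0132 | $2\times10^{-5}$ | $3\times10^{-5}$ | 0.3769 | 0.3683 |
| 31.0 | 0.0001 | 0 | 0.2158 | $<10^{-8}$ | 0.4729 | 0.3709 |
| 41.2 | 0.0010 | 0 | 0.0020 | $<10^{-8}$ | 0.3697 | 0.3686 |

## IV. Electron flips

**Limit for weak drives.** Let $V(t)$ contain the drive and one realization of the nuclear noise, and consider

$$\dot\rho=-i[H_0+V,\rho]+\Gamma(\mathcal J\rho-\rho),\qquad\mathcal J\rho=S_-\rho S_++S_+\rho S_-.$$

We work in the interaction picture of $H_0$. Let $\Lambda_{t,u}$ be the full propagator and $\mathcal U_u$ the unitary evolution without flips. Conditioning on the first flip gives

$$\Lambda_{t,0}=e^{-\Gamma t}\mathcal U_t+\int_0^t\Gamma e^{-\Gamma u}\Lambda_{t,u}\mathcal J_u\mathcal U_u\,du.\tag{S4}$$

Let $|\alpha\rangle$ and $|\beta\rangle$, with $\alpha,\beta=\pm\frac12$, be the nuclear eigenstates for $|{\downarrow_e}\rangle$ and $|{\uparrow_e}\rangle$. Denote their splittings by $\omega_1>\omega_2$. Up to a global phase, $S_-(u)=\sum_\alpha L_\alpha$ with

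$$L_\alpha=\sum_\beta e^{i(\alpha\omega_1-\beta\omega_2)u}\langle\alpha|\beta\rangle\,|{\downarrow_e},\alpha\rangle\langle{\uparrow_e},\beta|.$$

The terms $L_\alpha\rho L_\alpha^\dagger$ and $L_\alpha^\dagger\rho L_\alpha$ of $\mathcal J_u$ form a channel with rank-one Kraus operators. Such a channel is entanglement breaking [18], and remains so after composition with other channels.

The four cross terms oscillate at frequencies of at least $\nu=\omega_1-\omega_2$. Since $\sum_\beta|\langle\alpha|\beta\rangle|\le\sqrt2$, their sum has an antiderivative of diamond norm at most $8/\nu$.

We integrate the cross terms by parts in Eq. (S4). In units of $8/\nu$, the boundary terms contribute at most $2\Gamma$, and the derivative of the weight contributes at most $\Gamma$. The derivatives of $\Lambda_{t,u}$ and $\mathcal U_u$ have norms at most $2\|V\|+2\Gamma$ and $2\|V\|$. Hence there is an entanglement-breaking channel $\mathcal E_t$ such that

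$$\big\|\Lambda_{t,0}-e^{-\Gamma t}\mathcal U_t-(1-e^{-\Gamma t})\mathcal E_t\big\|_\diamond\le\frac{8(5\Gamma+4\bar V)}{\nu},$$

where $\bar V=\int_0^t\Gamma e^{-\Gamma u}\|V(u)\|\,du$ is the mean strength. The bound survives averaging over the noise. At both 97 mT and $B_c$ we have $\nu\ge1.25\times10^7\ \mathrm{s^{-1}}$, so $\bar V\le5\times10^3\ \mathrm{s^{-1}}$ gives an error below 0.013.

**Heralding.** Let $P$ be the probability of accepting an unflipped electron, with $P=0.97$ in Ref. [5]. Accepted runs without a flip carry coherence of at least $C_0(Pe^{-\Gamma\Delta-\ell})^k$.

Whatever its state at the start of an interval, the electron ends it in the storage state with probability at most $(1+e^{-2\Gamma\Delta})/2$. Each check is thus passed with probability at most $Pe^{-\Gamma\Delta}(\cosh\Gamma\Delta+m\sinh\Gamma\Delta)$, with equality for the first check. Dividing gives Eq. (10). The total acceptance probability is at least $P^ke^{-\Gamma t}$.

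## V. Clock transitions for all three field components

**Existence.** Write $\mathbf B=B\mathbf e$ with $|\mathbf e|=1$. By continuity, $\mathbf e\cdot GA\,\mathbf e$ has a fixed sign. We take it to be positive; otherwise the argument applies to the lower electron level.

In the upper level, the electron spin points along $G^T\mathbf e$ and produces the hyperfine field

$$\mathbf f(\mathbf e)=\frac{A^TG^T\mathbf e}{2|G^T\mathbf e|}.$$

In the secular approximation, the nuclear frequency satisfies

$$\omega^2=|\mathbf f-\gamma_nB\mathbf e|^2=(\gamma_nB-\mathbf e\cdot\mathbf f)^2+|\mathbf e\times\mathbf f|^2.$$

Choose $\mathbf e$ to maximize the last term on the unit sphere, and set $\gamma_nB=\mathbf e\cdot\mathbf f>0$. The first term is then zero and the second is maximal, so both have vanishing gradient with respect to $\mathbf B$. The maximum is positive, because otherwise every vector would be an eigenvector of $(GA)^T$. Thus $\omega>0$ and $\nabla_{\mathbf B}\,\omega=0$.

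**Isotropic $g$ factor.** Let $A$ be symmetric, with principal values $A_1\ge A_2\ge A_3>0$. Then $\omega^2=\sum_i(A_i/2-\gamma_nB)^2e_i^2$, and the stationary point is

$$\mathbf e=\frac{(1,0,1)}{\sqrt2},\qquad\gamma_nB=W\equiv\frac{A_1+A_3}{4},\qquad\omega_*=\frac{A_1-A_3}{4}.$$

This field strength is the line-narrowing condition of Ref. [12].

Denote the noise along $\mathbf e$ by $b_\parallel$, along the second principal axis by $b_2$, and along the remaining direction by $b_\perp$. With $\mu=A_2/2-W$, which obeys $|\mu|\le\omega_*$, the second-order expansion is

$$\omega-\omega_*=\frac{b_\parallel^2}{2\omega_*}-\frac{2b_\parallel b_\perp}{W}-\frac{(\omega_*^2-\mu^2)\,b_2^2}{2\omega_*W^2}.$$

If $A$ has the elements $A_{zx}$ and $A_{zz}$ of Eq. (1), then $\omega_*\ge\omega_c$ and $W\ge A_{zz}/4$. For isotropic noise of strength $\sigma$,

$$s_2^2\le\sigma^4\left(\frac1{2\omega_*^2}+\frac9{2W^2}\right)\le1.3\,\frac{\sigma^4}{\omega_c^2}.$$

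Hence $D_1=0$ and $D_2\le2.3\times10^{-4}\ \mathrm{s^{-3}}$. With $N=32$ and $t=41.2$ s we find $a<0.0020$ and $d_2<0.0014$, and Eq. (8) gives $C,Z>1/e$.
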